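\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\mathrm{e}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[$\ell_1$ double bubbles in high dimensions]{\bf The $\ell_1$ double-bubble problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all minimizers of the $\ell_1$ double-bubble problem, for every volume ratio, in every sufficiently high dimension $n$. About $0.415\,n$ different shapes occur. For comparable volumes the classification holds in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A double bubble encloses and separates two given volumes with the least possible surface. For the Euclidean area it is bounded by three spherical caps, whatever the volumes and the dimension \cite{Foisy,Hutchings,Reichardt}. For the $\ell_1$-norm the shape changes with the volumes, and we show that the number of shapes grows linearly with the dimension.

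For a rectifiable hypersurface $\Gamma\subset\R^n$ with normal $\nu$, let $\ell_1(\Gamma)=\int_\Gamma(|\nu_1|+\dots+|\nu_n|)\,{\rm d}\mathcal H^{n-1}$. Fix an interaction intensity $\eta\in(0,2)$ and put $\lambda=\eta/2$. The energy of two disjoint sets of finite perimeter is
$$E(A,B)=\ell_1(\partial^*A)+\ell_1(\partial^*B)-(2-\eta)\,\ell_1(\partial^*A\cap\partial^*B).$$
The classical problem is the case $\eta=1$. Writing $|\cdot|$ for Lebesgue measure, we study
\begin{equation}\label{eq:problem}
\min\big\{E(A,B)\colon A,B\subset\R^n,\ A\cap B=\emptyset,\ |A|=V_A,\ |B|=V_B\big\},\qquad n\ge2 .
\end{equation}
We assume $V_A\ge V_B>0$ and set $V=V_A+V_B$, $r=V_B/V_A$, and $\theta=V_B/V$. All boxes are parallel to the axes. The following configurations are called {\it standard}. They are understood up to translations, axis-preserving isometries, and null sets.
\begin{itemize}
\item {\it Type I} (for $r\ge\lambda$). $A\cup B=[0,x]^{n-1}\times[0,(1+\lambda)x]$, and a hyperplane orthogonal to the last axis separates $A$ from $B$. The energy is
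$$E_{\rm I}=2n(1+\lambda)^{1/n}V^{1-1/n}.$$
\item {\it Type II} (for $r\le\lambda$). $A$ is a cube. $B$ is a copy of $[0,x]^{n-1}\times[0,\lambda x]$ whose base $[0,x]^{n-1}$ lies anywhere within a facet of $A$. The energy is
$$E_{\rm II}=2n\big(V_A^{1-1/n}+\lambda^{1/n}V_B^{1-1/n}\big).$$
\item {\it Type III$_k$} (for $2\le k\le n$). With $x'=x/(1+\lambda\theta^{1-1/k})$,
$$A\cup B=[0,x]^k\times[0,x']^{n-k},\qquad B=[0,\theta^{1/k}x]^k\times[0,x']^{n-k}.$$
The energy is
$$E_{{\rm III},k}=2nV^{1-1/n}\big(1+\lambda\theta^{1-1/k}\big)^{k/n}.$$
\end{itemize}
In each case the volumes determine $x$. Types I and II coincide for $r=\lambda$.

\begin{theorem}[Characterization of the minimizers]\label{thm:main}
For $\eta=1$, and more generally for each $\eta\in[1,2)$, there is $n_0$ with the following property. For all $n\ge n_0$ and all volumes, the minimizers of \eqref{eq:problem} are exactly the standard configurations of least energy.
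\end{theorem}

The theorem is obtained by combining two overlapping ranges of volume ratios.

\begin{theorem}[The two ranges]\label{thm:ranges}\
\begin{itemize}
\item[(i)] Let $\eta\in[1,2)$, $n\ge2$, and $r\ge\lambda\,(1.1)^{-n}$. Then the minimizers are exactly the configurations of Type I if $r\ge\lambda$, and of Type II if $r\le\lambda$.
\item[(ii)] Let $\eta\in(0,2)$ and $\rho>1$. If $n\ge n_0(\eta,\rho)$ and $r\le\rho^{-n}$, then the minimizers are exactly the standard configurations of least energy.
\end{itemize}
\end{theorem}

\begin{corollary}[The shapes which occur]\label{cor:shapes}
Let $\eta=1$, and let $\sigma_*\approx0.585$ be the positive root of $\e^\sigma=1+\e\sigma/2$. Fix $\varepsilon>0$ and let $n$ be large. If $(\sigma_*+\varepsilon)n\le k\le n$, then Type III$_k$ is the unique minimizer for $r=\e^{-k}$. If $k\le(\sigma_*-\varepsilon)n$, then it is never a minimizer.
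\end{corollary}

In the plane, the problem with $\eta=1$ was solved by {\sc Morgan, French, \& Greenleaf} \cite{MFG}, with a second proof by {\sc Duncan, O'Dwyer, \& Procaccia} \cite{DOP}. General intensities were considered by {\sc Wecht, Barber, \& Tice} \cite{WBT} and settled by {\sc Friedrich, G\'orny, \& Stefanelli} \cite{FGS2}, whose names for the types we adopt. The closest earlier result is \cite[Theorem 1.1]{FGS3}. It confirms a conjecture of \cite{WBT} by showing that Type I is the unique minimizer for $n=3$, $\eta=1$, and $r\ge1/2$. Theorem \ref{thm:ranges}(i) contains this result, and for $n=3$, $\eta=1$ it reaches down to $r=0.376$.

One would like to have Theorem \ref{thm:main} for all $n\ge2$ and all $\eta\in(0,2)$. We do not prove this. The threshold $n_0$ produced by our argument is very large, and for $\eta<1$ we only treat exponentially small ratios.

As in \cite{FGS2,FGS3}, we bound the energy by projections and slices. For comparable volumes, we combine this with a two-phase version of the entropy proof of the Loomis--Whitney inequality. For small ratios, we show that a minimizer is either of Type II or fills a box up to a small set of holes, and the main task is to exclude the holes. Inside a full box, the sets $B$ of Type III$_k$ are the extremal sets in the grid inequality of {\sc Bollob\'as \& Leader} \cite{BL}; see also \cite{AB}. We prove a version of their inequality for small sets which tolerates holes. Related inequalities for three-part partitions of the discrete cube are due to {\sc Kahn \& Park} \cite{KP}. We also use the principle that a set with small density in all faces of low codimension has a large boundary, an elementary case of the theory in \cite{KLLM}.

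Section \ref{sec:main} proves the results above from four auxiliary statements, which are established in Section \ref{sec:aux}.

\section{Proof of the main result}\label{sec:main}

\subsection{Notation}
We write $d=n-1$ and identify sets which differ by null sets. An {\it $i$-line} is a line parallel to the $i$-th axis, and it {\it meets} a set if the intersection has positive length. Let $\pi_iG\subset\R^d$ be the set of $i$-lines meeting $G$, and put $P(G)=\sum_i|\pi_iG|$. The Loomis--Whitney inequality \cite{LW} and the AM--GM inequality give
\begin{equation}\label{eq:LW}
P(G)\ge n|G|^{1-1/n}.
\end{equation}
For disjoint measurable sets $A,B$ define $F=\sum_iF_i$, where
$$F_i=|\pi_i(A\cup B)|+\lambda|\pi_iA\cap\pi_iB|=\lambda|\pi_iA|+\lambda|\pi_iB|+(1-\lambda)|\pi_i(A\cup B)|.$$
We have $E=\lambda\ell_1(\partial^*A)+\lambda\ell_1(\partial^*B)+(1-\lambda)\ell_1(\partial^*(A\cup B))$. Hence, by one-dimensional slicing \cite{AFP},
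\begin{equation}\label{eq:EF}
E\ge2F,
\end{equation}
with equality if and only if almost every $i$-line, for each $i$, intersects each of $A$, $B$, and $A\cup B$ in a possibly empty interval. If $S_t=(A_t,B_t)$ is the slice at $x_n=t$, then Fubini's theorem gives
\begin{equation}\label{eq:slice}
F(A,B)=F_n(A,B)+\int_\R F(S_t)\,{\rm d}t .
\end{equation}

A {\it grid} is a box $X=X_1\times\dots\times X_n$ in which each $X_i$ is divided into one or two intervals of positive length. Products of these intervals are {\it cells}. In a {\it grid configuration}, $A$ and $B$ are unions of cells. Such a configuration has at most two slices in each direction, each with a {\it thickness}, and it satisfies $E=2F$.

Let $f_n(a,b)$ be the infimum of $F$ over all pairs with volumes $a,b$. A {\it grid minimizer} is a grid configuration attaining it. We always remove empty slices from the grid of a minimizer.

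\subsection{Statements of auxiliary results}

\begin{lemma}[Reduction to grids]\label{lem:grid}
Grid minimizers exist, so the minimum in \eqref{eq:problem} equals $2f_n(V_A,V_B)$. They satisfy $F_i=F/n$ for all $i$. The function $f_n$ is concave, nondecreasing in each variable, and homogeneous of degree $1-1/n$.
\end{lemma}

Cylinders and Type II configurations give the bounds
\begin{align}
f_n(ha,hb)&\le hf_d(a,b)+a+b,\label{eq:cyl}\\
f_n(a,b)&\le n\big(a^{1-1/n}+\lambda^{1/n}b^{1-1/n}\big)\qquad\text{for }b\le\lambda a.\label{eq:II}
\end{align}
Since $f_n(a,0)=na^{1-1/n}$, every supergradient $(p,q)$ of $f_n$ at a point with $0<b\le\lambda a$ satisfies
\begin{equation}\label{eq:pq}
0\le q\le n\lambda^{1/n}b^{-1/n},\qquad pa+qb=(1-1/n)f_n(a,b).
\end{equation}

\begin{lemma}[Pure slices]\label{lem:pure}
Suppose that, in some direction, a grid minimizer has one slice containing only $A$ and one containing only $B$. Then it is of Type I or II.
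\end{lemma}

\begin{lemma}[From grids to general sets]\label{lem:general}
If all grid minimizers with volumes $V_A,V_B$ are standard, then so are all minimizers of \eqref{eq:problem}.
\end{lemma}

For the last statement, let a grid $X$ be partitioned into three unions of cells $A$, $B$, and $H$. We call $H$ the set of {\it holes}, and we let $\mu$ be the normalized Lebesgue measure on $X$. Let $O_i\subset X$ be the union of the $i$-lines meeting both $A$ and $B$. Let $H_i$ be the set of points of $H$ whose $i$-line meets $A\cup B$. A {\it corner box} is a box in $X$ which shares a vertex with $X$.

\begin{proposition}[Grid inequality with holes]\label{prop:holes}
Let $K=10^4$. There is an absolute constant $\delta>0$ with the following property. If $0<\mu(B)\le\delta$ and $u_1,\dots,u_n\in[1,1+\delta]$, then there is a corner box $B'$ with $\mu(B')=\mu(B)$ and
$$\sum_iu_i\,\mu(O_i')\le\sum_iu_i\big(\mu(O_i)+\mu(H_i)\big)+K\mu(H),$$
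where $O_i'$ refers to the pair $(X\setminus B',B')$. If $H=\emptyset$ and equality holds, then $B$ is a corner box.
\end{proposition}

\subsection{Comparable volumes}

\begin{proposition}\label{prop:large}
If $\lambda\ge1/2$ and $r\ge\lambda(1.1)^{-n}$, then every grid minimizer is of Type I or II.
\end{proposition}

\begin{proof}
Let $\mathcal K=\{(\kappa,\kappa')\in[\lambda,1]^2\colon\kappa+\kappa'=1+\lambda\}$. Fix $\tau_A,\tau_B>0$ with $\tau_B/\tau_A\in[1/1.1,\,1.1]$ and set
$$\gamma(a,b)=\min_{\mathcal K}\Big(\tau_Aa\log\frac a\kappa+\tau_Bb\log\frac b{\kappa'}\Big),\qquad g(a,b)=\tau_Aa(1-\log\tau_A)+\tau_Bb(1-\log\tau_B).$$
The function $\gamma$ is convex, being the partial minimum of a jointly convex function.

\step1 Consider a grid configuration with $A,B\neq\emptyset$. Let $m_A$, $m_B$, and $m$ be the areas of $\pi_nA$, $\pi_nB$, and $\pi_n(A\cup B)$. We find $x,y>0$ with $\max_{\mathcal K}(\kappa x+\kappa'y)=F_n$ such that
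$$\Theta(a,b):=\gamma(a,b)-\tau_Aa\log x-\tau_Bb\log y\le0\qquad\text{if }a\le m_A,\ b\le m_B,\ a+b\le m .$$
Moreover, the inequality will be strict if $a,b>0$ and $m<m_A+m_B$.

By symmetry, assume $m_A\ge m_B$. If $a\le\kappa x$ and $b\le\kappa'y$ for some $(\kappa,\kappa')\in\mathcal K$, then $\Theta(a,b)\le0$. This is strict when $a,b>0$, unless both bounds are equalities. Note also that $m\le F_n$, strictly if $m<m_A+m_B$.

If $F_n\ge(1+\lambda)m_A$, take $x=y=F_n/(1+\lambda)$. Then $a,b\le x$ and $a+b\le m\le(1+\lambda)x$, so the choice $\kappa=\max\{\lambda,a/x\}$ proves both assertions.

Otherwise take $x=m_A$ and $y=(F_n-x)/\lambda$, so that $m_B\le y<x$. If $b\le\lambda y$, both assertions follow with $\kappa=1$. If $b>\lambda y$, then
$$(1-\lambda)a+b\le(1-\lambda)m+\lambda m_B=(1-\lambda)x+\lambda y .$$
Thus $a\le a^*$, where $(a^*,b)$ lies on the segment from $(x,\lambda y)$ to $(x-y,y)$ and differs from its first endpoint. We have $\Theta(0,b)\le0$ and $\Theta(x,\lambda y)\le0$. By convexity, it therefore suffices to show that $\Theta(x-y,y)<0$.

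With $s=y/x\in(0,1)$, we need a pair in $\mathcal K$ for which
$$(1-s)\log\frac{1-s}{\kappa}+1.1\,s\log\frac1{\kappa'}<0 .$$
The left side decreases in $\kappa$ and $\kappa'$, so we may assume $\lambda=1/2$. Take $(\kappa,\kappa')=(1,\frac12)$ for $s\le\frac13$, $(0.9,0.6)$ for $\frac13\le s\le\frac12$, and $(\frac12,1)$ for $s>\frac12$. The last case is clear. In the other two the expression is convex in $s$. Its values at the endpoints are $0$ and $-0.016\ldots$ in the first case, and both are below $-0.012$ in the second.

\step2 We show by induction on $n\ge0$ that every grid configuration satisfies
\begin{equation}\label{eq:entropy}
F(A,B)\ge n\,g(|A|,|B|)-\gamma(|A|,|B|).
\end{equation}
For $n=0$ both sides vanish. Let the slices have areas $(a_j,b_j)$ and thicknesses $h_j$. By \eqref{eq:slice} and the inductive hypothesis,
$$F\ge F_n+d\,g(|A|,|B|)-\tau_A|A|\log x-\tau_B|B|\log y-\sum_jh_j\Theta(a_j,b_j).$$
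(If $B=\emptyset$, take $x=m_A$ and omit the terms with $B$; similarly if $A=\emptyset$.) The last sum is nonpositive by Step 1. For each pair in $\mathcal K$ we have $F_n\ge\kappa x+\kappa'y$ and
$$\kappa x-\tau_A|A|\log x\ge\tau_A|A|\big(1-\log(\tau_A|A|/\kappa)\big),$$
and likewise for $B$. This proves \eqref{eq:entropy}. The inequality is strict if the projections of $A$ and $B$ overlap and some slice contains both sets.

\step3 If $r\ge\lambda$, choose $\tau_A=\tau_B=((1+\lambda)/V)^{1/n}$ and $\kappa=(1+\lambda)V_A/V$. Then \eqref{eq:entropy} gives $2F\ge E_{\rm I}$. If $r\le\lambda$, choose $\tau_A=V_A^{-1/n}$, $\tau_B=(\lambda/V_B)^{1/n}$, and $\kappa=1$. This is allowed because $(\lambda/r)^{1/n}\in[1,1.1]$, and it gives $2F\ge E_{\rm II}$.

A grid minimizer therefore attains equality in \eqref{eq:entropy}. The projections of $A$ and $B$ overlap in some direction, since otherwise $F=P(A)+P(B)$, and two cubes glued along a facet would do better. In that direction no slice contains both sets, and Lemma \ref{lem:pure} applies.
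\end{proof}

\subsection{Small volume ratios}

\begin{proposition}\label{prop:small}
Let $\lambda\in(0,1)$ and $\rho>1$. There is $n_1$ such that every grid minimizer is standard whenever $n\ge n_1$ and $r\le\min\{\rho^{-n},3^{-n_1}\}$.
\end{proposition}

\begin{proof}
We take $n_1$ large in terms of $\lambda$ and $\rho$, and argue by induction on $n$. The inductive hypothesis is used only once, in Step 3, where we check that $d\ge n_1$.

\step1 {\it Conventions.} Normalize $V_A=1$ and $V_B=r$, and let $(A,B)$ be a grid minimizer. The symbol $\omega$ stands for any quantity with $|\omega|\le n^Cr^{1/2}$, where $C$ depends only on $\lambda$ and $\rho$. Such quantities are exponentially small in $n$, uniformly for $r\le\rho^{-n}$. Expanding the standard energies gives
\begin{equation}\label{eq:expand}
\tfrac12E_{\rm II}=n+nr\,(\lambda/r)^{1/n},\qquad \tfrac12E_{{\rm III},k}=n+(1+\omega)\,r\,\big(d+\lambda kr^{-1/k}\big).
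\end{equation}
By \eqref{eq:pq}, supergradients at points $(1+\omega,b)$ with $0<b\le r$ have $p=d+\omega$. In particular,
\begin{equation}\label{eq:price}
f_n(a',r)-f_n(a,r)=(d+\omega)(a'-a)\qquad\text{for }a,a'=1+\omega .
\end{equation}
By \eqref{eq:LW} and \eqref{eq:II}, we have $n+\lambda P(B)\le F\le n+nr^{1-1/n}$. Therefore
\begin{equation}\label{eq:apriori}
|\pi_iB|\le nr^{1-1/n}/\lambda,\qquad F_i=F/n=1+\omega .
\end{equation}

\step2 {\it Large and small slices.} Let $S$ be a slice in any direction, with areas $(a,b)$, and put $c=a+b\le1+\omega$. Decreasing its thickness by $\varepsilon$ lowers $F$ by $\varepsilon F(S)$ and lowers the volumes by $\varepsilon(a,b)$. Letting $\varepsilon\to0$, we obtain from \eqref{eq:LW}, \eqref{eq:pq}, and \eqref{eq:apriori}
$$d\,c^{1-1/d}\le F(S)\le(d+\omega)a+nr^{-1/n}b\le dc+\omega .$$
For $c\le1$ we have $d(c^{-1/d}-1)\ge1-c$, whence $c(1-c)\le\omega$. Thus each slice is either {\it large}, with $c=1+\omega$, or {\it small}, with $c=\omega$. A small slice satisfies $c^{-1/d}\ge\rho^{1/3}$.

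If the slices in one direction have areas $c_j$ and thicknesses $h_j$, then
$$\sum_jh_jc_j=1+r,\qquad\sum_jh_jc_j^{1-1/d}\le(F-F_i)/d=1+\omega.$$
Subtracting, we see that the small slices carry total volume $\omega$. Hence the large slices have total thickness $1+\omega$.

\step3 {\it If there is a small slice, the minimizer is of Type II.} Suppose that in direction $n$ there is a small slice with data $(a_0,b_0,h_0)$. The other slice is large, with data $(a_1,b_1,h_1)$, where $a_1=1+\omega$ and $h_1=1+\omega$. Put $a'=h_1a_1=1-h_0a_0=1+\omega$. On the segment $\{u,v\ge0\colon h_0u+h_1v=r\}$ define
$$\Lambda(u,v)=h_1f_d(a_1,v)+h_0\,d\,u^{1-1/d}+a_1+v+\lambda(u-v)_+ .$$
We have $F_n\ge a_1+b_1+\lambda(b_0-b_1)_+$. Applying \eqref{eq:LW} to the small slice and using the concavity of $c^{1-1/d}$, we get
$$F\ge\Lambda(b_0,b_1)+(d-1)\rho^{1/3}h_0a_0 .$$
On the other hand, $F=f_n(a',r)+(d+\omega)h_0a_0$ by \eqref{eq:price}. Hence
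\begin{equation}\label{eq:Lambda}
\Lambda(b_0,b_1)\le f_n(a',r),\qquad\text{strictly if }a_0>0 .
\end{equation}

At the endpoint $u=0$ we have $\Lambda\ge f_n(a',r)$ by \eqref{eq:cyl}. At the endpoint $v=0$ the same holds by the AM--GM inequality and \eqref{eq:II}. We claim that $\Lambda>f_n(a',r)$ at the point $u=v=r/(h_0+h_1)$.

Put $r'=v/a_1$ and $z=(r')^{-1/d}$. Since $(h_0+h_1)a_1\ge1$, we have $r'\le r$ and $z\ge\rho$. Fix $z_1\in(\e\lambda,3)$, depending only on $\lambda$ and $\rho$, such that
\begin{equation}\label{eq:z1}
w<1+\e\lambda\log w\qquad\text{for all }w\in[\rho,z_1].
\end{equation}
If $\e\lambda<\rho$, we simply take $z_1<\rho$. Otherwise, \eqref{eq:z1} holds at $w=\e\lambda>1$ and is an equality at $w=1$. By concavity, any $z_1$ close enough to $\e\lambda$ will then do.

Suppose first that $z>z_1$. As $(n/d)^n\to\e$, we have $v^{-1/d}>(n/d)^n\lambda/h_1$, that is, $d\,v^{-1/d}>n\lambda^{1/n}(h_1v)^{-1/n}$. By \eqref{eq:cyl} and \eqref{eq:pq},
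$$\Lambda(v,v)\ge f_n(a',h_1v)+h_0v\cdot d\,v^{-1/d}>f_n(a',r).$$

Suppose next that $z\le z_1$. Then $3^{-d}<r'\le3^{-n_1}$, so $d>n_1$, and the inductive hypothesis applies to $f_d(a_1,v)$. We have $k(r')^{-1/k}\ge\e\, d\log z$ for every $k$. Therefore \eqref{eq:expand} in dimension $d$ and \eqref{eq:z1} show that Type II has the least standard energy. Consequently,
$$\Lambda(v,v)=h_1d\,a_1^{1-1/d}+a_1+(h_1\lambda^{1/d}+h_0)\,d\,v^{1-1/d}+v>n\big((a')^{1-1/n}+\lambda^{1/n}r^{1-1/n}\big),$$
by AM--GM and $\lambda<1$. Together with \eqref{eq:II}, this proves the claim.

The function $\Lambda$ is strictly concave on each side of the point $u=v$. So \eqref{eq:Lambda} forces $a_0=0$ and forces $(b_0,b_1)$ to be an endpoint. The small slice is nonempty, hence $b_1=0$, and Lemma \ref{lem:pure} applies.

\step4 {\it The holes are spread out.} From now on all slices are large. By Step 2, the sides of the grid $X$ have length $1+\omega$. Put $H=X\setminus(A\cup B)$ and $u_i=|X|/|X_i|=1+\omega$. Fix an integer $R>(K+2)/(1-\lambda)$. We prove that
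\begin{equation}\label{eq:spread}
\sum_i\mu(H_i)\ge R\,\mu(H).
\end{equation}

Consider a column of cells in direction $i$ whose lines meet $B$ in length $l>0$. Delete $B$ from a part of this column with cross-section $\varepsilon$. This saves at least $\lambda\varepsilon$ and removes the volume $l\varepsilon$. As $\varepsilon\to0$, \eqref{eq:pq} gives $l\ge\lambda r^{1/n}/n$.

For a set $J$ of directions, let $B^J$ be the set of points of $X$ which agree with some point of $B$ in all coordinates outside $J$. Applying the bound on $l$ successively in the directions of $J$, we find
\begin{equation}\label{eq:BJ}
\mu(B^J)\le\big(2nr^{-1/n}/\lambda\big)^{|J|}\mu(B)=\omega\qquad\text{for }|J|\le R+1 .
\end{equation}

A {\it face} of codimension $j$ is obtained from $X$ by restricting $j$ coordinates to one grid interval each. Let $\delta_j$ be the largest density of $H$ in such a face. Since all slices are large, $\delta_0\le\delta_1=\omega$. We show inductively that $\delta_j=\omega$ for $2\le j\le R$.

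Let $Q$ be a face with density $\delta_j$, and let $J$ be its set of restricted directions. Let $Y$ consist of the points of $H\cap Q$ such that none of their $n$ lines meets $B$, while their $i$-lines meet $A$ for all $i\in J$. For each $i$, the points whose $i$-line meets $B$ have density at most $\mu(B^{J\cup\{i\}})$ in $Q$. For $i\in J$, the $i$-lines contained in $H$ have density at most $\delta_{j-1}$ in $Q$. By \eqref{eq:BJ}, $Y$ thus has density at least $\delta_j-\omega$ in $Q$.

Now add $Y$ to $A$. For $i\in J$, the term $F_i$ does not change. For $i\notin J$, no new overlap is created, and every new line lies in $H\cap Q$. So $F_i$ grows by at most $u_i\mu(H\cap Q)$. Comparing with \eqref{eq:price}, we obtain
$$(n-1+\omega)(\delta_j-\omega)\le(n-j)(1+\omega)\,\delta_j .$$
Since $j\ge2$, this yields $\delta_j=\omega$.

Finally, let $\chi_H=\sum_J\chi_J$ be the orthogonal Efron--Stein decomposition \cite{ES} with respect to the product measure $\mu$. Let ${\rm Var}_i$ denote the variance along $i$-lines. Then
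$$\sum_i\mu(H_i)\ge\sum_i\int{\rm Var}_i(\chi_H)\,{\rm d}\mu=\sum_J|J|\,\|\chi_J\|_2^2,\qquad\sum_J\|\chi_J\|_2^2=\mu(H).$$
For $|J|\le R$ we have $\|\chi_J\|_2^2\le\|\mathbb E(\chi_H\mid x_J)\|_2^2\le\delta_{|J|}\mu(H)$. There are at most $(n+1)^R$ such sets $J$. Hence $\sum_i\mu(H_i)\ge(R+1)(1-\omega)\mu(H)$, which gives \eqref{eq:spread}.

\step5 {\it Conclusion.} The $i$-lines contained in $H$ have measure $\mu(H)-\mu(H_i)$. Therefore
$$F=\sum_iu_i\big(1-\mu(H)+\mu(H_i)+\lambda\mu(O_i)\big).$$
Apply Proposition \ref{prop:holes} with the weights $u_i/\min_ju_j$, and put $F'=F(X\setminus B',B')$. This competitor has volumes $(1+|H|,r)$. By \eqref{eq:price},
$$(d+\omega)\mu(H)\le F'-F\le(n+\lambda K+\omega)\mu(H)-(1-\lambda)\sum_iu_i\mu(H_i).$$
By \eqref{eq:spread} and the choice of $R$, we get $H=\emptyset$. Then $F'\ge F$ forces equality in Proposition \ref{prop:holes}, so $B$ is a corner box.

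Let $l_1,\dots,l_k$ be those relative side lengths of $B$ which are smaller than $1$. Their product is $\theta$, and $k\ge2$ because all slices are large. By AM--GM and the strict convexity of $s\mapsto\log(1+\e^s)$,
$$\Big(\frac Fn\Big)^n\ge\prod_iF_i=V^{n-1}\prod_{i\le k}\Big(1+\frac{\lambda\theta}{l_i}\Big)\ge V^{n-1}\big(1+\lambda\theta^{1-1/k}\big)^k .$$
Equality holds only if all the $F_i$ agree and all the $l_i$ agree, that is, only for Type III$_k$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ranges}]
Minimizers exist by Lemma \ref{lem:grid}. Part (i) of Theorem \ref{thm:ranges} follows from Proposition \ref{prop:large} and Lemma \ref{lem:general}. Part (ii) follows from Proposition \ref{prop:small} and Lemma \ref{lem:general}, once $n_0\ge n_1$ and $\rho^{-n_0}\le3^{-n_1}$. For $\rho=1.1$ the two ranges cover $(0,1]$, which proves Theorem \ref{thm:main}.
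\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shapes}]
We compare energies by means of \eqref{eq:expand}. Below, $c>0$ depends only on $\varepsilon$.

Let $r=\e^{-k}$ with $k\ge(\sigma_*+\varepsilon)n$. For $j\ne k$ we have $j\e^{k/j}\ge(1+c/n^2)\e k$, so Type III$_k$ beats Type III$_j$. It also beats Type II, since $\e^{k/n}\ge1+\e k/(2n)+c$.

Conversely, suppose that Type III$_k$ is a minimizer for $r=\e^{-s}$. Theorem \ref{thm:ranges}(i) gives $s\ge n\log1.1$. Comparison with Type II and the bound $k\e^{s/k}\ge\e s$ then give $s\ge(\sigma_*-o(1))n$. If $k\le(\sigma_*-\varepsilon)n$, put $j=\min\{n,\lfloor s\rfloor\}$. Then
$$k\e^{s/k}\ge\frac kj\,\e^{j/k-1}\,j\e^{s/j}\ge(1+c)\,j\e^{s/j}.$$
So Type III$_j$ has smaller energy, a contradiction.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:grid}}
Let $F(A,B)<\infty$. For almost every $t$ we have $A_t\subset\pi_nA$ and $B_t\subset\pi_nB$. The integral of $(|A_t|,|B_t|,F(S_t))$ lies in the convex cone generated by the values at these $t$. It is thus a finite nonnegative combination of such values.

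As long as the area vectors in this combination are linearly dependent, we move the coefficients along a linear relation until one of them vanishes. We choose the sign of the relation so that the third component does not increase. At most two slices remain. Stacking them gives a configuration with the same volumes, and by \eqref{eq:slice} its value of $F$ is no larger. Repeating this in each direction produces a grid configuration.

Take a minimizing sequence of grid configurations with a fixed labeling of the cells, along which the volume of each cell converges. A side of an occupied cell is at least its volume divided by $F$. So the sides of the occupied cells with positive limit volume stay in a compact subset of $(0,\infty)$. Deleting the other cells and passing to a subsequential limit gives a grid minimizer. By \eqref{eq:EF}, the minimum in \eqref{eq:problem} is $2f_n$.

A volume-preserving diagonal map divides each $F_i$ by the corresponding entry. Hence AM--GM shows that all $F_i$ agree for a minimizer. Monotonicity and homogeneity of $f_n$ are clear, and they imply continuity on $(0,\infty)^2$. Continuity up to the boundary follows from \eqref{eq:LW} and comparison with two cubes.

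For concavity, choose a grid minimizer with the fewest slices in total. Since both $A$ and $B$ occur, some direction has two slices. Their area vectors are independent, as otherwise the reduction above would remove one of them. The volumes and $F$ are affine functions of the two thicknesses. Thus, near each point of $(0,\infty)^2$, the function $f_n$ has an affine majorant touching it at that point. A continuous function with this property is concave.\qed

\subsection{Proof of Lemma \ref{lem:pure}}
Let the two slices have areas $a$ and $b$. By \eqref{eq:slice} and \eqref{eq:LW},
$$F\ge d\,V_Aa^{-1/d}+d\,V_Bb^{-1/d}+\max\{a,b\}+\lambda\min\{a,b\}.$$
Equality holds exactly when the slices are nested cubes. Indeed, a union of cells has $\ell_1$-perimeter $2P$, and cubes are the only sets of least $\ell_1$-perimeter for their volume \cite{FM}.

The right side is strictly convex in $(a,b)$. If $r\le\lambda$, its minimum is at $a=V_A^{d/n}$, $b=(V_B/\lambda)^{d/n}$. If $r\ge\lambda$, it is at $a=b=(V/(1+\lambda))^{d/n}$. These are Types II and I.\qed

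\subsection{Proof of Lemma \ref{lem:general}}
A standard configuration is described by products of intervals. Call a configuration {\it weakly standard} if it has the same description with the intervals replaced by measurable sets of the same lengths, with the same inclusions and disjointness relations. Call a direction {\it binary} if there are at most two distinct nonempty slices in that direction.

\step1 We show that every minimizer of $F$ is weakly standard, by induction on the number of nonbinary directions. If all directions are binary, rearranging each axis gives a grid minimizer, and the claim follows from the hypothesis.

Suppose that direction $n$ is not binary. Write $\pi=\pi_n$, $a(t)=|A_t|$, and $b(t)=|B_t|$. Let $\varphi$ be bounded with $\int\varphi a=\int\varphi b=0$. Stretching the $n$-th axis by the factor $1+\varepsilon\varphi$ preserves the volumes and $F_n$. By minimality, $\int\varphi F(S_t)\,{\rm d}t=0$. Hence $F(S_t)=pa(t)+qb(t)$ almost everywhere, for some constants $p,q$.

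Split the nonempty slices into $T_-$, $T_0$, and $T_+$ according to the sign of $b(t)V_A-a(t)V_B$. The sets $T_\pm$ are either both null or both nonnull. Take a typical $t\in T_0$, or a typical pair $(s,t)\in T_-\times T_+$, and stack the chosen slices with the thicknesses which give the volumes $V_A,V_B$. The integral in \eqref{eq:slice} is still $pV_A+qV_B$, and the projections can only shrink. So the stack is a minimizer, with the same projections $\pi A$ and $\pi B$.

For $t\in T_0$ this gives $S_t=(\pi A,\pi B)$, where the two projections are disjoint. For a pair $(s,t)$, the stack is weakly standard by induction. Inspection of the types shows that
$$S_s=(\pi A,\emptyset),\qquad S_t=(\emptyset,\pi B)\quad\text{or}\quad S_t=(\pi A\setminus\pi B,\pi B).$$
Thus only these three slices can occur. Since the direction is not binary, all three occur and are distinct.

The stack of the first two is then weakly of Type II. So $\pi A$ is a product of sets of equal length, it contains $\pi B$, and $|\pi A|=V_A^{1-1/n}$. The stack of the first and the third is weakly of Type III$_k$. The shape of $\pi A$ forces $k=n$, and then $|\pi A|=V^{1-1/n}$. This is a contradiction.

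\step2 A minimizer of \eqref{eq:problem} minimizes $F$ and gives equality in \eqref{eq:EF}. It is thus weakly standard, and almost every axis-parallel line intersects each of $A$, $B$, and $A\cup B$ in an interval. It follows that all factors are intervals. It also follows that the two boxes are adjacent in Types I and II, and that $B$ lies in a corner in Type III$_k$.\qed

\subsection{Proof of Proposition \ref{prop:holes}}
Order the weights so that $u_1\le\dots\le u_n$, and put $\epsilon=10^{-6}$ and $N_i=\mu(O_i)+\mu(H_i)$. We assume $\delta\le1$.

\step1 {\it The potential.} Write $\mu(B)=\e^{-s_*}$ and $W_k=(u_1\cdots u_k)^{1/k}\e^{s_*/k}$. Let $\mathcal W=\{W_n\}$ if $W_n\ge\e u_n$ (first case), and $\mathcal W=[\e-\epsilon,\e+\epsilon]$ otherwise (second case). For $s\ge0$ define
$$\psi_k(s)=\max_{W\in\mathcal W}W\Big(s+\sum_{i\le k}\Big(1-\log\frac W{u_i}\Big)\Big),\qquad\phi_l=\min_{0\le k\le l}\psi_k .$$
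At $s=s_*$ and for $k\ge1$, the maximum over all $W>0$ equals $kW_k$ and is attained at $W_k$.

We claim that $\phi_n(s_*)=kW_k$ for some $k$ with $W_k\in\mathcal W$. In the first case, all summands are nonpositive, and $k=n$ works.

In the second case, $s_*\le n(1+\delta)$. Testing with $k=\min\{n,\lfloor s_*\rfloor\}$ gives $\phi_n(s_*)\le(\e+o(1))s_*$ as $\delta\to0$. Suppose that $k=0$ or $W_k>\e+\epsilon$, and put $W=\e+\epsilon$. Then $k\le s_*/(\log W-\delta)$. If instead $W_k<\e-\epsilon$, put $W=\e-\epsilon$. Then $k\ge s_*/\log W$. Either way,
$$\psi_k(s_*)\ge W\big(s_*-k(\log W-1)\big)\ge(1-\delta)\,s_*\,W/\log W .$$
Since $W/\log W>\e$, such $k$ cannot attain the minimum if $\delta$ is small. This proves the claim.

Let $B'$ be a corner box with relative sides $u_i/W_k<1$ for $i\le k$, and $1$ for $i>k$. Then $\mu(B')=\mu(B)$ and $\sum_iu_i\mu(O_i')=\mu(B)\phi_n(s_*)$.

\step2 {\it The induction.} Keep $\mathcal W$ fixed. We show that every partitioned grid of dimension $l\le n$, with $b=\mu(B)$ and $\zeta=\mu(B\cup H)$, satisfies
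\begin{equation}\label{eq:potential}
\sum_{i\le l}u_iN_i\ge b\,\phi_l\Big(\log\frac1b\Big)-Kb\log\frac\zeta b .
\end{equation}
Here the right side is $0$ if $b=0$, and $b$ need not be small. Since $b\log(\zeta/b)\le\mu(H)$, this gives the asserted inequality.

For $l=0$, \eqref{eq:potential} is trivial. If $X_l$ is undivided, it follows from $\phi_l\le\phi_{l-1}$. Otherwise, let the two slices have relative thicknesses $h_0,h_1$ and densities $b_j,\zeta_j$. We may assume $b_0\le b_1$ and $b_1>0$. Put
$$u=u_l,\qquad x=b_0/b_1,\qquad\bar x=b/b_1=h_1+h_0x,\qquad\xi=\zeta_0/\zeta_1,\qquad s=\log(1/b),$$
and also $\sigma=\log(1/\bar x)$ and $\tau=\log(\bar x/x)$. Terms with a factor $x$ are omitted when $x=0$.

List the contents of an $l$-line with slice $0$ first. Lines of the kinds $(A,B)$, $(H,B)$, and $(A,H)$ contribute $1$, $h_0$, and $h_1$ to $N_l$, respectively. Since $\zeta_1\ge b_1$, it follows that
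$$N_l\ge h_0(b_1-b_0)+h_1(\zeta_1-\zeta_0)_+\ge b_1\big(h_0(1-x)+h_1(1-\xi)_+\big).$$
The right side of \eqref{eq:potential} exceeds the weighted average of the corresponding expressions for the two slices by $b_1(L-KD)$, where
\begin{align*}
L&=h_1\big(\phi_l(s)-\phi_{l-1}(s-\sigma)\big)+h_0x\big(\phi_l(s)-\phi_{l-1}(s+\tau)\big),\\
D&=\bar x\log\frac{h_1+h_0\xi}{\bar x}-h_0x\log\frac\xi x=\int_x^\xi\frac{h_0h_1(v-x)}{v(h_1+h_0v)}\,{\rm d}v\ge0 .
\end{align*}
Replacing $\xi$ by the nearest point of $[x,1]$ increases neither $D$ nor $(1-\xi)_+$. As $u\le2$, it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\frac Lu\le h_0(1-x)+h_1(1-\xi)+\frac K2h_0h_1\int_x^\xi\Big(1-\frac xv\Big){\rm d}v\qquad\text{for }x\le\xi\le1 .
\end{equation}

\step3 {\it Bounds on $L$.} We prove the three estimates
\begin{align}
L/u&\le h_0(1-x)&&\text{if }x\ge0.9,\label{eq:L1}\\
L/u&\le3h_0&&\text{if }h_0\le1/2,\label{eq:L2}\\
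L/u&\le1-1.04\,x&&\text{if }x\le0.9.\label{eq:L3}
\end{align}
Let $\mathcal E=h_1\sigma-h_0x\tau=h_0x\log x-\bar x\log\bar x$. This function is nonnegative and convex in $x$. From $\log w\le w-1$ and $\bar x\ge h_1$ we get
$$\mathcal E\le h_0(1-x)^2,\qquad h_0x\tau\le h_1\sigma\le h_0(1-x).$$
Define $G=\sup_{w\ge\e}w\big(\mathcal E-\bar x(\log w-1)\big)$. Then $G$ is convex in $x$, it is at most $1$ at $x=0$, and it equals $\e\mathcal E$ whenever $\mathcal E\le\bar x$.

In the first case of Step 1, we have $L=W_n\big(\mathcal E-\bar x(\log(W_n/u)-1)\big)\le uG$. In the second case, $\phi_l\le\phi_{l-1}$ and the slopes of $\phi_{l-1}$ lie in $\mathcal W$, so $L\le(\e+\epsilon)h_1\sigma-(\e-\epsilon)h_0x\tau$. In both cases,
$$L/u\le G+2\epsilon h_0(1-x).$$

If $x\ge0.9$, then $G=\e\mathcal E\le0.28\,h_0(1-x)$, which gives \eqref{eq:L1}. If $h_0\le1/2$, then $\mathcal E\le h_0\le\bar x$ and $G\le\e h_0$, which gives \eqref{eq:L2}. At $x=0.9$ we have $G\le0.028$, so by convexity $G\le1-1.08\,x$ on $[0,0.9]$. This gives \eqref{eq:L3} for $x\ge10^{-4}$. For $x<10^{-4}$ and $h_0\le1/4$, \eqref{eq:L3} follows from \eqref{eq:L2}.

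It remains to consider $x<10^{-4}$ and $h_0>1/4$. For $k<l$ we have $W(\sigma+1-\log(W/u_{k+1}))\le u\e^\sigma$. Also, the slopes of $\phi_{l-1}$ are at least $2\ge u$. Hence
$$\phi_l(s)-\phi_{l-1}(s-\sigma)\le u/\bar x,\qquad\phi_l(s)-\phi_{l-1}(s+\tau)\le-u\tau ,$$
and so $L/u\le1-xh_0(1/\bar x+\tau)$. If $\bar x\le1/3$, then $h_0\ge2/3$ and $h_0/\bar x\ge2$. If $\bar x>1/3$, then $\tau>8$ and $h_0\tau>2$. This completes the proof of \eqref{eq:L3}.

\step4 {\it Proof of \eqref{eq:goal}.} For $x\ge0.9$, use \eqref{eq:L1}. Let $x<0.9$. If $\xi\le1.04\,x$, the right side of \eqref{eq:goal} is at least $1-\xi\ge1-1.04\,x$, and \eqref{eq:L3} applies.

If $\xi>1.04\,x$, concavity of the integrand shows that the integral is at least $\frac12(\xi-x)(1-x/\xi)\ge(\xi-x)/52$. Put $\kappa=Kh_0/104$. The right side of \eqref{eq:goal} is then at least
$$h_0(1-x)+h_1\big(1-\xi+\kappa(\xi-x)\big).$$
If $\kappa\ge1$, this is at least $1-x$, and \eqref{eq:L3} applies. If $\kappa<1$, then $h_0<1/2$, and the expression is at least $h_1\kappa(1-x)\ge Kh_0/2080>3h_0$. Now \eqref{eq:L2} applies. This proves \eqref{eq:goal}, and hence \eqref{eq:potential}.

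\step5 {\it Equality.} Let $H=\emptyset$, and suppose that equality holds in \eqref{eq:potential}. Then it holds for both slices, and $uN_l=b_1L$. We have $N_l\ge b_1(1-x)$, whereas \eqref{eq:L1} and \eqref{eq:L3} give $L<u(1-x)$ for $0<x<1$. Thus either $x=0$, and slice $0$ contains no part of $B$, or $x=1$ and $N_l=0$, and the two slices coincide. By induction on $l$, the set $B$ is a corner box.\qed

\end{document}
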